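\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\hKS}{h_{\rm KS}}

\title{Entropy of Classical and Quantum Chaos\\from Monitoring of Position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The position of a kicked quantum particle is measured once a period, with error $\Delta$, for an unlimited time. The entropy rate of the observed trajectory, in excess of the reading noise, is determined in the limit $\Delta\to0$. It is shown to approach an explicit function $\Lambda(\kappa)$ of the single parameter $\kappa=\hbar/2\Delta^2$, uniformly in $\hbar$ and in the initial state. The value $\Lambda(0)$ is the Kolmogorov--Sinai entropy, and $\Lambda(\kappa)$ is strictly larger for $\kappa>0$. The infinite-time limit is taken first. The system may be nonlinear, with any number of degrees of freedom, and neither hyperbolicity nor ergodicity is assumed. Regular and chaotic systems are compared in the classical and quantum regimes of measurement.
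\end{abstract}

\section{Introduction}

A classical system is chaotic when its trajectory keeps supplying new information. The rate of supply is the Kolmogorov--Sinai entropy $\hKS$. A quantum system has no trajectory of its own, but an experimenter who monitors its position does obtain one, and can ask how much information it carries. Is the answer $\hKS$? How precise may the measurement be before the answer changes, and what replaces it then?

Mensky \cite{Mensky} examined chaos from this point of view with the help of restricted path integrals. He concluded that an ordinary observable of a regular system looks regular under a rough measurement and chaotic under a precise one, whereas a chaotic observable looks chaotic under both. His argument was qualitative. It gave neither the amount of chaos nor the boundary between the regimes, and he noted that its central step still required proof.

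Entropies of measurement records were proposed as measures of quantum chaos in \cite{SZ,Nielsen}, and convergence to $\hKS$ was conjectured in \cite{SZ} for measurements with coherent states. Simulations show Lyapunov instability of monitored systems in both regimes \cite{BHJ,HJS}. Semiclassical arguments relate decoherence rates to Lyapunov exponents \cite{ZP,GK}, and an entropy rate for Gaussian fluctuations was calculated in \cite{Cao}. The rigorous results closest to our problem are limited in time. The record is known to become classical as $\hbar\to0$ for a fixed number of readings \cite{BFF}. Quantum entropies of cat maps follow $\hKS$ for times of order $\log(1/\hbar)$ \cite{BCDFV}; see \cite{SS} for the baker's map. States of open systems stay close to classical distributions for times of order an inverse power of $\hbar$, if the diffusion is much larger than $\hbar^{4/3}$ \cite{HRR1,HRR2}.

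In the present paper the duration of monitoring goes to infinity at fixed $\hbar$, as it does for an experimenter. For kicked systems we shall obtain one formula that covers the classical regime, the quantum regime and the whole transition between them. To our knowledge neither this formula nor its classical end has been proved before for general nonlinear systems of this class.

The difficult end is the classical one, because the restricted path integral must be estimated over many Ehrenfest times. For uniformly hyperbolic systems such estimates are due to Anantharaman and Nonnenmacher \cite{A,AN}, and we take from them the idea of bounding the norm of a long product of propagators. We shall obtain a bound of this kind for typical outputs of any system of the class, including those with mixed phase space and zero exponents.

\section{Entropy of Trajectories}

Let $q\in\R^d$ and $V(q)=\frac12 q\cdot Aq+V_0(q)$, where $A$ is a symmetric integer matrix and $V_0$ is $C^\infty$ and $\Z^d$-periodic. The mass and the period between kicks are set equal to one. The quantum and classical evolutions over a period are
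\[
U=e^{-i\hat p^2/2\hbar}e^{-iV(\hat q)/\hbar},\qquad
f(q,p)=\big(q+p-V'(q),\;p-V'(q)\big).
\]
The map $f$ also acts on the torus $\R^{2d}/\Z^{2d}$ and preserves its volume $dz$. Standard maps, perturbed cat maps and their coupled versions are of this form. We write $q_j(z)$ for the position of $f^jz$, and put $b=4+\sup\|V''\|$.

The position is measured before each kick. Let $g$ be the centered Gaussian density on $\R^d$ with covariance $\Delta^2 I$. A reading $a$ multiplies the wave function by $g(a-q)^{1/2}$. An output $[a]=(a_0,\dots,a_{n-1})$ therefore has the propagator
\begin{equation}\label{rpi}
U_{[a]}(q_n,q_0)=\int\frac{dq_1\cdots dq_{n-1}}{(2\pi i\hbar)^{nd/2}}\;
e^{iS[q]/\hbar}\prod_{j=0}^{n-1}g(a_j-q_j)^{1/2},
\end{equation}
where $S[q]=\sum_{j<n}\big(\frac12|q_{j+1}-q_j|^2-V(q_j)\big)$. This is the path integral restricted to a Gaussian corridor around $[a]$.

The initial state $\psi$ is any normalized Schwartz function. The output has density $P[a]=\|U_{[a]}\psi\|^2$ and entropy $H_n=-\int P\log P$. The reading error alone would produce the entropy $s=\frac d2\log(2\pi e\Delta^2)$ per period, so we define
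\[
h^+=\limsup_{n\to\infty}\frac{H_n}{n}-s,\qquad
h^-=\liminf_{n\to\infty}\frac{H_n}{n}-s .
\]
The difference $H_{n+1}-H_n-s$ is the information that a reading gives about the current position when all earlier readings are known.

The Hessian of the action along the orbit of $z$ is the operator
\[
(L_zu)_j=2u_j-u_{j+1}-u_{j-1}-V''(q_j(z))\,u_j
\]
on $\ell^2(\Z,\mathbb{C}^d)$. Its norm is at most $b$. Its density of states $\nu$ is defined by $\int\phi\,d\nu=\int\tr\phi(L_z)_{00}\,dz$ and has mass $d$. Put
\begin{equation}\label{Lambda}
\kappa=\frac{\hbar}{2\Delta^2},\qquad
\Lambda(\kappa)=\frac12\int\log(E^2+\kappa^2)\,d\nu(E).
\end{equation}

Two known facts identify this function. The Thouless formula for ergodic block Jacobi matrices (\cite{CS}, Sect.~4) states that, for every complex $\zeta$, the integral $\int\log|E-\zeta|\,d\nu(E)$ is the sum of the $d$ largest Lyapunov exponents of the equation $L_zu=\zeta u$. We apply it to each ergodic component and average. At $\zeta=0$ the equation is the linearized equation of motion. Hence $\Lambda(0)=\int\lambda(z)\,dz$, where $\lambda(z)$ is the sum of the positive exponents of $f$ at $z$ (set to zero where they do not exist). Pesin's formula for smooth volume-preserving maps \cite{BP} states that this integral is $\hKS$. By monotone convergence $\Lambda$ is continuous on $[0,\infty)$.

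\begin{theorem}
For every $V$ as above,
\[
\lim_{\Delta\to0}\;\sup_{\hbar>0}\;\sup_{\psi}\;
\left|h^\pm-\Lambda\!\left(\frac{\hbar}{2\Delta^2}\right)\right|=0 .
\]
In particular, as $\Delta\to0$, the rates $h^\pm$ tend to $\hKS$ if and only if $\hbar/\Delta^2\to0$.
\end{theorem}

The next three sections contain the proof. The letter $C$ denotes constants that depend only on $V$ and $d$. Conditional entropies are written $H(\,\cdot\,|\,\cdot\,)$.

\section{Quantum Measurement Noise}

We use the usual pointer model of the measurement \cite{CM}. The $j$th pointer has wave function $g^{1/2}$, coordinate $\Delta\xi_j$ and momentum $\kappa\Delta\eta_j$. The components of $\xi_j$ and $\eta_j$ then have unit variance, zero symmetrized correlation and commutator $2i$. The coupling shifts the pointer by $\hat q$. In the Heisenberg picture one has exactly
\begin{equation}\label{heis}
a_j=\hat q_j+\Delta\xi_j,\qquad
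2\hat q_j-\hat q_{j+1}-\hat q_{j-1}-V'(\hat q_j)=\kappa\Delta\eta_j .
\end{equation}
The operator $\hat q_j$ involves only the particle and the pointers before $j$. The readings commute and have joint density $P$ in the initial product state $\Omega$.

From the readings we form a phase point and a deviation from the equation of motion,
\[
x_j=(a_j,\;a_j-a_{j-1}),\qquad
y_j=\frac{2a_j-a_{j+1}-a_{j-1}-V'(a_j)}{\Delta}.
\]
By (\ref{heis}),
\begin{equation}\label{y}
y_j=2\xi_j-\xi_{j+1}-\xi_{j-1}+\kappa\eta_j-G_j,\qquad
G_j=\frac{V'(\hat q_j+\Delta\xi_j)-V'(\hat q_j)}{\Delta}.
\end{equation}

\begin{proposition}\label{strong}
For all $\hbar,\Delta,\psi$, the numbers $h^-$, $h^+$ and $\Lambda(\kappa)$ lie between $d\log\kappa$ and $d\log(\kappa+b)$.
\end{proposition}

\begin{proof}
For $\Lambda$ this follows from (\ref{Lambda}). Equation (\ref{y}) and the triangle inequality give $\E|y_j|^2\le d(\kappa+b)^2$. Given the earlier readings, $a_{j+1}$ is a translate of $-\Delta y_j$. Since a Gaussian has the largest entropy for a given second moment, $H(a_{j+1}|a_{\le j})\le s+d\log(\kappa+b)$.

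Now take the conditional state just after the reading $a_j$ and the kick. The present position $\hat q$ and the next position $\hat q+\hat p$ are canonically conjugate. By the entropic uncertainty relation \cite{BM}, their entropies add up to at least $d\log(\pi e\hbar)$. On average the first is at most $s$, because $a_j-\hat q_j$ has density $g$. The second is on average at most $H(a_{j+1}|a_{\le j})$, because independent noise cannot lower an entropy. Thus $H(a_{j+1}|a_{\le j})-s\ge d\log(\pi e\hbar)-2s=d\log\kappa$.
\end{proof}

The noise also erases the initial state. Let $\rho_t$ be the state after $t$ periods, averaged over the outputs.

\begin{lemma}\label{equi}
Fix $\hbar,\Delta,\psi$. As $t\to\infty$, the Husimi distribution of $\rho_t$ and the distribution of $x_t$, both reduced modulo $\Z^{2d}$, tend in total variation to the uniform distribution.
\end{lemma}

\begin{proof}
For $k,l\in\Z^d$ put
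\[
c_t(k,l)=\tr\rho_t e^{2\pi i(k\cdot\hat q+l\cdot\hat p)}
=\int e^{2\pi ik\cdot q}\rho_t(q+\pi\hbar l,\,q-\pi\hbar l)\,dq .
\]
The sequence $c_0$ is square summable. The measurement multiplies $c(k,l)$ by $\omega^{|l|^2}$, where $\omega=\exp(-\pi^2\hbar^2/2\Delta^2)<1$. The kick multiplies the integrand by a periodic function of modulus one, equal to $1$ for $l=0$. It therefore preserves $\sum_k|c(k,l)|^2$ for each $l$, and each $c(k,0)$. Free flight replaces $c(k,l)$ by $c(k,l+k)$.

With $\alpha_t=\sum_{k\ne0}|c_t(k,0)|^2$ and $\beta_t=\sum_k\sum_{l\ne0}|c_t(k,l)|^2$, we get
\[
\alpha_{t+1}+\beta_{t+1}\le\alpha_t+\omega^2\beta_t,\qquad \alpha_{t+1}\le\beta_t .
\]
So $\sum\beta_t<\infty$, and both sequences tend to zero. The Fourier coefficients of the Husimi distribution are the $c_t$ times factors of modulus at most one. By (\ref{heis}), the same holds for $(a_{t-1},a_t-a_{t-1})$, with the coefficients of the kicked state $\rho_{t-1}$ in place of $c_t$. Both densities thus tend to $1$ in $L^2$, and $x_t$ is obtained from the second pair by an automorphism of the torus.
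\end{proof}

Fix a length $n$, and let $\Sigma_\kappa(z)$ be the restriction of $L_z^2+\kappa^2$ to the sites $2,\dots,n+1$.

\begin{lemma}\label{cov}
Let $\kappa\le K$, $t\ge1$ and $y=(y_{t+2},\dots,y_{t+n+1})$. Then $\E|y_j|^4=O(1)$ for all $j\ge1$. For any bounded function $N(x)$ whose values are real positive matrices,
\[
\E\;y\cdot N(x_t)\,y=\E\tr N(x_t)\Sigma_\kappa(x_t)+O(\Delta)\sup\|N\| .
\]
The implied constants depend only on $V,d,n,K$.
\end{lemma}

\begin{proof}
Write a component of (\ref{y}) as $F-G$, with $F$ linear in the pointer variables. We have $|G|\le C|\xi_j|$. The only nonzero commutators of $G_j$ with the terms of $F$ come from $\eta_j$ and $\xi_{j-1}$. They are $\kappa$ times entries of $V''$, up to numerical factors, so $[F,G]$ is bounded. Applying $(F-G)^2=F^2-2GF-[F,G]+G^2$ to $\Omega$ gives the fourth moment bound.

Since $V'$ is Lipschitz, the definition of $y_j$ gives by induction
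\begin{equation}\label{gron}
|a_{t+j}-q_j(x_t)|\le C^j\Delta\sum_{i=0}^{j-1}|y_{t+i}| .
\end{equation}
For $2\le j\le n+1$ the operators $x_t$, $\hat q_{t+j}$, $\xi_{t+j}$ commute, and the last is independent of the other two. Also
\[
|G_{t+j}-V''(q_j(x_t))\xi_{t+j}|\le C|\xi_{t+j}|\big(|\hat q_{t+j}-q_j(x_t)|+\Delta|\xi_{t+j}|\big).
\]
By (\ref{heis}) and (\ref{gron}) the right side is $O(\Delta)$ in mean square. Hence $y\Omega$ differs by $O(\Delta)$ in norm from $(L_{x_t}\xi+\kappa\eta)\Omega$, with sites counted from $t$. Here $\xi$ and $\eta$ belong to pointers later than $t$, which $x_t$ does not involve. Multiplying by $N(x_t)^{1/2}$ and taking the squared norm gives the claim.
\end{proof}

\section{Quantum Regime of Measurement}

For $\kappa>0$ put $\Lambda_n(\kappa)=\frac1{2n}\int\log\det\Sigma_\kappa(z)\,dz$. Then $\Lambda_n(\kappa)\to\Lambda(\kappa)$ as $n\to\infty$. Indeed, the logarithm can be approximated by polynomials on $[\kappa^2,\kappa^2+b^2]$, and restriction changes the trace of each power only by boundary terms.

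\begin{proposition}\label{upper}
If $\Delta\to0$ and $\kappa\to\kappa_0\in[0,\infty)$, then $\limsup h^+\le\Lambda(\kappa_0)$, uniformly in $\psi$.
\end{proposition}

\begin{proof}
Fix $n$ and $\kappa'>\kappa_0$. Given $a_{\le t+2}$, the point $x_t$ is known, and the map from the next $n$ readings to $\Delta y$ preserves volume. Comparison with the Gaussian density of covariance $\Sigma_{\kappa'}(x_t)$ gives
\begin{align*}
&H(a_{t+3},\dots,a_{t+n+2}\,|\,a_{\le t+2})\\
&\qquad\le nd\log\Delta+\tfrac12\E\log\det\big(2\pi\Sigma_{\kappa'}\big)+\tfrac12\E\,y\cdot\Sigma_{\kappa'}^{-1}y .
\end{align*}
For $\kappa\le\kappa'$ the last term is at most $nd/2+O(\Delta)$, by Lemma~\ref{cov}. Sum over consecutive blocks and use Lemma~\ref{equi}. This gives $h^+\le\Lambda_n(\kappa')+O(\Delta)$. Let $\Delta\to0$, then $n\to\infty$, then $\kappa'\to\kappa_0$.
\end{proof}

For lower bounds we use the fact that the density of an output is at most $\|U_{[a]}\|^2$, whatever state the earlier readings have prepared.

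\begin{proposition}\label{quantum}
If $\Delta\to0$ and $\kappa\to\kappa_0\in(0,\infty)$, then $\liminf h^-\ge\Lambda(\kappa_0)$, uniformly in $\psi$.
\end{proposition}

\begin{proof}
Fix $n$ and take $[a]=(a_{t+1},\dots,a_{t+n+2})$. Remove the last unitary factor from $U_{[a]}$, which leaves $n+1$ free flights, and substitute $q_j=a_j+\Delta u_j$ in (\ref{rpi}). Let $u$ denote the $n$ interior variables and $u_\partial$ the two end variables. Up to a phase independent of $u$, the exponent is
\[
\frac{i}{2\kappa}\Big(y'\cdot u+\frac12u\cdot\bar Lu+O\big(\Delta|u|^3\big)\Big)-\frac{|u|^2+|u_\partial|^2}{4}.
\]
Here $\bar L$ is the Hessian of $S$ at $[a]$ in the interior variables, and $y'=y-Ju_\partial$, where $J$ places the end variables on the adjacent interior sites. Because of the Gaussian weight, the cubic term changes the integral by $O(\Delta)e^{-|u_\partial|^2/4}$, uniformly in $[a]$. Without it the integral over $u$ has squared modulus
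\[
(4\pi\kappa)^{nd}\det(\bar L^2+\kappa^2)^{-1/2}
\exp\Big(-\tfrac12y'\cdot(\bar L^2+\kappa^2)^{-1}y'-\tfrac12|u_\partial|^2\Big).
\]
Integrating over $u_\partial$ and including the prefactor $(4\pi\kappa)^{-(n+1)d}$, we find for the Hilbert--Schmidt norm
\begin{gather*}
(2\pi\Delta^2)^{(n+2)d/2}\,\|U_{[a]}\|_{\rm HS}^2=e^{-X}+O(\Delta),\\
X=d\log2\kappa+\tfrac12\log\det\Sigma+\tfrac12y\cdot\Sigma^{-1}y,\qquad
\Sigma=\bar L^2+JJ^T+\kappa^2 .
\end{gather*}

The matrix $\Sigma$ is $\Sigma_\kappa(x_t)$ with $q_j(x_t)$ replaced by $a_{t+j}$. Both matrices are at least $\kappa^2$. By (\ref{gron}) and Lemmas~\ref{equi} and~\ref{cov}, we have $\E X^2=O(1)$ and, for large $t$,
\[
\E X=d\log2\kappa+n\Lambda_n(\kappa)+nd/2+O(\Delta).
\]
For $R>0$ one has $-\log(e^{-X}+e^{-R})\ge\min(X,R)-\log2\ge X-X^2/R-\log2$. Take $e^{-R}$ to be a bound for the error $O(\Delta)$ in the norm, so that $R\to\infty$. This bounds $H([a]\,|\,a_{\le t})$ from below, and summing over blocks gives
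\begin{equation}\label{qlow}
\liminf h^-\ge\frac{n\Lambda_n(\kappa_0)+d\log(2\kappa_0/e)-\log2}{n+2}.
\end{equation}
Let $n\to\infty$.
\end{proof}

\section{Classical Regime of Measurement}

The term $d\log\kappa_0$ in (\ref{qlow}) shows what must change as $\kappa\to0$. The output must be much longer than $\log(1/\kappa)$, and then the action can no longer be treated as quadratic. We shall cut a long output into blocks on which wave packets stay Gaussian, and count the chains of packets that can contribute.

\begin{proposition}\label{classical}
If $\Delta\to0$ and $\kappa\to0$, in any manner, then $\liminf h^-\ge\hKS$, uniformly in $\psi$.
\end{proposition}

The proof has four steps. We may assume $\hbar\le\kappa\le1$.

\paragraph{Step 1. A single block.}
Let $|z\rangle$ be the standard coherent state at $z\in\R^{2d}$ and $d\mu=dz/(2\pi\hbar)^d$. The map $T\phi(z)=\langle z|\phi\rangle$ is an isometry into $L^2(\mu)$. For a block of $m$ periods, let $W$ be the isometry that sends $\phi$ to the function $[a]\mapsto U_{[a]}\phi$. Put
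\[
w_z[a]=\prod_{j<m}g(a_j-q_j(z))^{1/2},\qquad M_z=Df^m(z),\qquad \Gamma_z=I+M_zM_z^T .
\]
The following is a version of the standard propagation of wave packets \cite{CR}.

\begin{lemma}\label{packet}
Write $v=(z'-f^mz)/\sqrt\hbar$. There is a kernel $k(z',z)$ with
\[
|k(z',z)|^2=\det(\Gamma_z/2)^{-1/2}\exp(-v\cdot\Gamma_z^{-1}v)
\]
such that both $|\langle z'|U^m|z\rangle-k(z',z)|$ and $\|\langle z'|W|z\rangle-k(z',z)w_z\|_{L^2(d[a])}$ are at most $\kappa^{1/4}e^{Cm}(1+|v|)^{-2d-1}$.
\end{lemma}

\begin{proof}
Let $(q_j,p_j)=f^jz$, and write the state at time $j$ as
\[
\hbar^{-d/4}e^{ip_j\cdot(q-q_j)/\hbar}\varphi(u),\qquad u=(q-q_j)/\sqrt\hbar .
\]
Up to a constant phase, one period acts on $\varphi$ by three factors. The first is multiplication by the unit vector $\gamma_j(u)=g(\,\cdot-q_j-\sqrt\hbar u)^{1/2}\in L^2(da_j)$. The second is multiplication by $e^{-iR_j(u)}$, where
\[
R_j(u)=\big(V(q_j+\sqrt\hbar u)-V(q_j)-\sqrt\hbar\,V'(q_j)\cdot u\big)/\hbar .
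\]
The third is $e^{i\nabla^2/2}$.

All derivatives of $\gamma_j$ are bounded, $|R_j'|\le C|u|$, and the higher derivatives of $R_j$ are bounded. Each factor is therefore uniformly bounded in the norm $\|\varphi\|_N=\sum_{|\alpha|+|\beta|\le N}\|u^\alpha\partial^\beta\varphi\|$, with $N=4d+2$. The same is true after $\gamma_j(u)$ is replaced by $\gamma_j(0)$ and $R_j$ by $\frac12u\cdot V''(q_j)u$. These replacements have errors at most $C\sqrt\kappa|u|$ and $C\sqrt\hbar|u|^3$. Making them one at a time, we find that the exact and approximate final states differ by at most $\sqrt\kappa\,e^{Cm}$ in $L^2$ and by at most $e^{Cm}$ in $\|\cdot\|_N$.

A coherent state is an eigenvector of the annihilation operators, so the overlap of $\varphi$ with the one at $v$ is at most $C(1+|v|)^{-N}\|\varphi\|_N$. The geometric mean of the two bounds is the stated error. The approximate state is $w_z$ times a Gaussian with Wigner covariance $M_zM_z^T/2$. Its overlap with the coherent state defines $k$, and integrating the product of the two Wigner functions gives $|k|^2$. For $U^m$ omit the factors $\gamma_j$.
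\end{proof}

From now on $m=\lfloor c\log(1/\kappa)\rfloor$. The constant $c>0$ depends only on $V$ and $d$, and is so small that $\kappa^{1/4}e^{Cm}\to0$ for the finitely many constants $C$ that arise from Lemma~\ref{packet} and from bounds on the first two derivatives of $f^j$, $j\le m$. In particular, with $\epsilon=m\sqrt\hbar$ we have $e^{Cm}\epsilon=o(\Delta)$.

Let $k_0$ equal $k$ where $v\cdot\Gamma_z^{-1}v\le m^2$, and zero elsewhere. Then $|k-k_0|\le e^{-m^2/4+Cm}(1+|v|)^{-2d-1}$. The integral of $(1+|v|)^{-2d-1}$ against $\mu$ is bounded in either variable, since $f^m$ preserves volume. Schur's test now gives, for operators on $L^2(\mu)$,
\begin{equation}\label{schur}
\|k_0\|\le2,\qquad \|TWT^*-k_0w\|=o(1),
\end{equation}
where $w$ is the isometry of multiplication by $w_z[a]$. The first bound holds because $k_0$ is close to $TU^mT^*$.

\paragraph{Step 2. Typical corridors.}
Fix $\theta\in(0,\frac12)$, and put
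\[
B=\lceil1/c\theta\rceil,\qquad n=Bm,\qquad \tau=4^{-B}\theta .
\]
Choose $\sigma\in(0,\theta/B)$ so small that the points with a Lyapunov exponent in $(0,6\sigma)$ have volume less than $\tau$.

We use the Lyapunov norms of the Oseledets--Pesin reduction theorem \cite{BP}, in the following form. On an invariant set $Z$ of full measure among the remaining points there are a measurable function $\ell\ge1$ and measurable families of seminorms $|\cdot|^\pm_z$ such that
\begin{equation}\label{pesin}
\begin{gathered}
|Df\,u|^+_{fz}\ge e^{5\sigma}|u|^+_z,\qquad |Df\,u|^-_{fz}\le e^{\sigma}|u|^-_z,\\
|u|\le\max(|u|_z^+,|u|_z^-)\le\ell(z)|u|,\qquad \tfrac12\le\ell(fz)/\ell(z)\le2 .
\end{gathered}
\end{equation}
They measure the components of $u$ with positive and with nonpositive exponents. By Lusin's theorem there is a compact set $Y\subset Z$ of volume greater than $1-2\tau$ on which the seminorms and $\ell$ are continuous. Let $\ell_Y=\max_Y\ell$. All these objects are lifted periodically to $\R^{2d}$.

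Let $C_1\ge1$ be a Lipschitz constant of $Df$. Let $Q_0(z)$ be the largest half-open dyadic cube that contains $z$ and has diameter at most $r$. For $z\in Z$ define $Q(z)$ in the same way, with the bound $\min\big(r,\sigma/4C_1\ell(z)\big)$. Choose $r<1$ so that the set of $z\in Z$ with $Q(z)\ne Q_0(z)$ has volume less than $\theta\tau$. The symbol $o(1)$ refers to $\Delta,\kappa\to0$ with all these choices fixed.

Given $z\in Z$ and a block $[a]$, call a time $j<m$ \emph{exceptional} if $j=0$ or $Q(f^jz)\ne Q_0(x_j)$. Let $\chi(z,[a])$ be the indicator of the following conditions:
\begin{enumerate}
\item[(i)] $z\in Y$, $f^mz\in Y$, and $\frac12\log\det(\Gamma_z/2)\ge m(\lambda(x_1)-\theta)$;
\item[(ii)] $(1-\theta)md\le\Delta^{-2}\sum_{j<m}|a_j-q_j(z)|^2\le2md$;
\item[(iii)] at most $\theta m$ times are exceptional.
\end{enumerate}

Let $z$ be uniform on the torus and let $[a]$ have density $w_z^2$. Then $x_j$ is $f^jz$ plus independent Gaussian noise of size $\Delta$. By Oseledets' theorem $\frac1{2m}\log\det(\Gamma_z/2)\to\lambda(z)$ almost everywhere. Also $\lambda(x_1)-\lambda(z)\to0$ in probability, since $\lambda$ is invariant and translations are continuous in $L^1$. So (i) fails with probability at most $4\tau+o(1)$. Condition (ii) fails with probability $o(1)$, by the law of large numbers. On $Z$, each $j\ge1$ is exceptional with probability at most $\theta\tau+C\Delta/r$. By Markov's inequality, (iii) adds at most $\tau+o(1)$. Thus the periodic function $\int(1-\chi)w_z^2\,d[a]$ has mean at most $5\tau+o(1)$.

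Put $\widetilde W=k_0\chi w$, so that $\|\widetilde W\|\le2$. Let $\Psi_t$ be the joint state of the particle and the first $t$ pointers. By (\ref{schur}) and Lemma~\ref{equi}, for all sufficiently large $t$,
\[
\|(TWT^*-\widetilde W)T\Psi_t\|\le o(1)+2\sqrt{6\tau}\le5\sqrt\tau .
\]
Replace $TWT^*$ by $\widetilde W$ in $B$ consecutive blocks, starting with the last. The error in each block is evaluated on a true state, and we obtain
\begin{equation}\label{tele}
\|T\Psi_{t+n}-\widetilde W^BT\Psi_t\|\le\sum_{i<B}2^{B-1-i}\cdot5\sqrt\tau\le5\sqrt\theta .
\end{equation}

\paragraph{Step 3. Chains inside a corridor.}
Fix an output $[a]$ made of $B$ blocks $[a]^i$, and let $\lambda_i$ be the value of $\lambda(x_1)$ for block $i$. The corresponding operator $\widetilde W^B[a]$ has kernel
\begin{equation}\label{chain}
\int\prod_{i<B}k_0(z_{i+1},z_i)\,\chi(z_i,[a]^i)\,w_{z_i}[a]^i\;d\mu(z_1)\cdots d\mu(z_{B-1}).
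\end{equation}
Call a chain $(z_0,\dots,z_B)$ \emph{admissible} if the integrand is nonzero. By (i) and (ii), the squared modulus of the integrand is at most $\exp(-ns-m\sum\lambda_i+C\theta n)$.

The \emph{itinerary} of $z_i$ is the sequence of cubes $Q(f^jz_i)$, $j<m$. The cubes at nonexceptional times are fixed by $[a]$, and there is at least one such time. Consecutive cubes differ in size by a factor of at most two, and $f^{\pm1}$ are Lipschitz. So each cube leaves at most $C$ possibilities for the next and for the previous one. By (iii), the number of itineraries in a block is at most
\begin{equation}\label{count}
\sum_{j\le\theta m}\binom mjC^j\le(eC/\theta)^{\theta m}.
\end{equation}
This covering by cubes of variable size follows the idea of Ma\~n\'e's proof of Pesin's formula \cite{Mane}.

\begin{lemma}\label{rigid}
For small $\kappa$, two admissible chains with the same end points and the same itineraries satisfy $|z_i-z_i'|\le\sqrt\hbar\,e^{4\theta m}$ for all $i$.
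\end{lemma}

\begin{proof}
For the link from $z_i$ to $z_{i+1}$, write $v=\Gamma^{-1}v+M(M^T\Gamma^{-1}v)$. The squared lengths of $\Gamma^{-1}v$ and $M^T\Gamma^{-1}v$ add up to $v\cdot\Gamma^{-1}v\le m^2$. The point $\zeta_i=z_i+\sqrt\hbar\,M^T\Gamma^{-1}v$ therefore satisfies
\[
|\zeta_i-z_i|\le\epsilon,\qquad |f^m\zeta_i-z_{i+1}|\le\epsilon+e^{Cm}\epsilon^2\le2\epsilon .
\]
Define $\zeta_i'$ likewise. For $j=im+l$ with $i<B$ and $0\le l<m$, put
\[
\delta_j=f^l\zeta_i'-f^l\zeta_i,\qquad \bar z_j=f^lz_i .
\]
Put also $\delta_n=0$ and $\bar z_n=f^mz_{B-1}$. The itineraries and the final points coincide, so
\begin{gather*}
\delta_{j+1}=Df(\bar z_j)\delta_j+e_j+e_j',\\
|e_j|\le C_1\big(\operatorname{diam}Q(\bar z_j)+e^{Cm}\epsilon\big)|\delta_j|,\qquad |e_j'|\le6\epsilon,
\end{gather*}
and $e_j'=0$ except at the end of a block.

Let $\alpha_j^\pm=|\delta_j|^\pm_{\bar z_j}$, $\epsilon'=7\ell_Y\epsilon/\sigma$ and $N_j=\max(\alpha_j^+,\alpha_j^-,\epsilon')$. By the choice of the cubes, and since $\ell(\bar z_j)\le2^m\ell_Y$, both seminorms of $e_j$ at $f\bar z_j$ are at most $(\sigma/2+o(1))N_j$. Those of $e_j'$ are at most $\sigma N_j$. At the end of a block, $f\bar z_j$ and $\bar z_{j+1}$ lie in $Y$ at distance at most $e^{Cm}\epsilon$. By uniform continuity on $Y$, changing the base point then costs $o(1)N_j$. Hence (\ref{pesin}) gives
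\[
\alpha^+_{j+1}\ge e^{5\sigma}\alpha^+_j-2\sigma N_j,\qquad
\alpha^-_{j+1}\le e^{\sigma}\alpha^-_j+2\sigma N_j .
\]

Suppose that $N_j=\alpha_j^+$ for some $j$. Since $e^{5\sigma}-2\sigma\ge e^\sigma+2\sigma$, it follows that $N_{j+1}=\alpha^+_{j+1}$. By induction $\alpha_n^+\ge\epsilon'>0$, which contradicts $\delta_n=0$. So $N_j=\max(\alpha_j^-,\epsilon')$ for all $j$, and $N_{j+1}\le e^{3\sigma}N_j$. The initial points coincide, so $|\delta_0|\le2\epsilon$ and $N_0=\epsilon'$. Finally,
\[
|z_i-z_i'|\le2\epsilon+e^{3\sigma n}\epsilon'\le\sqrt\hbar\,e^{4\theta m}
\]
for large $m$, because $\sigma n\le\theta m$.
\end{proof}

By (\ref{count}) and Lemma~\ref{rigid}, for fixed end points the domain of integration in (\ref{chain}) has measure at most
\[
\big((eC/\theta)^{\theta m}\,Ce^{8d\theta m}\big)^B\le e^{C\sqrt\theta\,n}.
\]
By (ii), each end point lies in a ball of radius $C\sqrt m\,\Delta$ determined by $[a]$. Such a ball has measure at most $(Cm/\kappa)^d\le e^{C\theta n}$, since $\log(1/\kappa)\le(m+1)/c\le2\theta n$. Bounding the operator norm by the Hilbert--Schmidt norm, we conclude that
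\begin{equation}\label{disp}
\|\widetilde W^B[a]\|^2\le\Theta[a]:=\exp\Big(-ns-m\sum_{i<B}\lambda_i+C\sqrt\theta\,n\Big).
\end{equation}

\paragraph{Step 4. The entropy.}
Let $P'$ be the density of the $n$ readings starting at time $t$, conditional on the earlier ones. Consider the histories for which $P'>4\Theta$. For each of them, (\ref{disp}) shows that $\widetilde W^BT\Psi_t$ has at most half the norm of $T\Psi_{t+n}$. Their difference then has at least half that norm. By (\ref{tele}), these histories have total probability at most $100\,\theta$.

On them we use the trivial bound $P'\le(2\pi\Delta^2)^{-nd/2}=e^{-ns+nd/2}$, and elsewhere $P'\le4\Theta$. Since $\lambda$ is bounded,
\[
H_{t+n}-H_t=-\E\log P'\ge ns+m\sum_{i<B}\E\lambda(x_{t+im+1})-C\sqrt\theta\,n .
\]
By Lemma~\ref{equi} each expectation tends to $\hKS$ as $t\to\infty$. Hence $h^-\ge\hKS-C\sqrt\theta$ as soon as $\Delta$ and $\kappa$ are below thresholds that depend only on $V,d,\theta$. Since $\theta$ is arbitrary, Proposition~\ref{classical} is proved.

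\begin{proof}[Proof of the Theorem]
Take any sequence of $(\Delta,\hbar,\psi)$ with $\Delta\to0$, and pass to a subsequence along which $\kappa\to\kappa_0\in[0,\infty]$. Then $h^\pm-\Lambda(\kappa)\to0$. This follows from Proposition~\ref{strong} if $\kappa_0=\infty$, from Propositions~\ref{upper} and~\ref{quantum} if $0<\kappa_0<\infty$, and from Propositions~\ref{upper} and~\ref{classical} if $\kappa_0=0$. The last assertion follows because $\Lambda$ is continuous and strictly increasing.
\end{proof}

\section{Regular and Chaotic Systems}

We can now compare regular systems ($\hKS=0$) with chaotic ones ($\hKS>0$). The entropy added by the measurement is
\begin{equation}\label{excess}
\Lambda(\kappa)-\hKS=\frac12\int\log\Big(1+\frac{\kappa^2}{E^2}\Big)d\nu(E)
\ge\frac d2\log\Big(1+\frac{\kappa^2}{b^2}\Big).
\end{equation}
So every system of the class is chaotic in the quantum regime, and strictly more so than in the classical regime.

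There is also a bound that does not depend on the potential,
\begin{equation}\label{flux}
\Lambda(\kappa)\ge\frac d2\arsinh\kappa .
\end{equation}
It comes from the usual flux identity at complex energy (compare \cite{DS}). Let $(L_z+i\kappa)u=0$ with $u_0=0$ and $u_1\ne0$, and put $I_j=\operatorname{Im}\bar u_j\cdot u_{j+1}$. Then $I_j-I_{j-1}=\kappa|u_j|^2$, so that
\[
I_{j+1}-I_{j-1}=\kappa(|u_j|^2+|u_{j+1}|^2)\ge2\kappa I_j .
\]
Thus $I_j$ grows at a rate of at least $\arsinh\kappa$, and $u$ at a rate of at least half of this. These solutions span a space of dimension $d$, and the Thouless formula gives (\ref{flux}). Table~\ref{tab} collects the results.

\begin{table}[ht]
\caption{Entropy per period of the observed trajectory as $\Delta\to0$. The labels QD and SQD are those of \cite{Mensky}.\label{tab}}
\begin{center}
\begin{tabular}{|c|c|c|}\hline
 & classical regime, $\kappa\to0$ & quantum regime, $\kappa>0$\\\hline
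regular (QD) & $0$ & $\Lambda(\kappa)\ge\frac d2\arsinh\kappa$\\
chaotic (SQD) & $\hKS$ & $\Lambda(\kappa)\ge\hKS+\frac d2\log(1+\kappa^2/b^2)$\\\hline
\end{tabular}
\end{center}
\end{table}

In \cite{Mensky} chaotic observables were called strongly quantum demolition (SQD), because a measurement should disturb them more than regular ones. For the entropy added by the measurement the order can be the opposite. A regular system gains at least $\frac d2\arsinh\kappa$, which is of first order in $\kappa$. If instead $V''\le-\gamma<0$, as for a perturbed cat map, then $L_z\ge\gamma$, and (\ref{excess}) shows that the gain is at most $d\kappa^2/2\gamma^2$.

For $d=1$ and $V_0=0$ the transfer matrix is constant, and the whole transition is elementary:
\[
\cosh\Lambda(\kappa)=\tfrac14\Big(\sqrt{A^2+\kappa^2}+\sqrt{(A-4)^2+\kappa^2}\Big).
\]
For small $\kappa$ this gives $\Lambda\sim\sqrt{\kappa/2}$ for the free particle ($A=0$) and $\Lambda\sim\kappa/2$ for the oscillator $A=2$. The constant in (\ref{flux}) is therefore sharp. For the cat map $A=-1$ it gives $\Lambda=\log\frac{3+\sqrt5}{2}+O(\kappa^2)$.

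One more remark concerns the width of the classical regime. The variance of the momentum kick caused by a reading is $D=\hbar^2/4\Delta^2$. The conditions $\Delta\to0$ and $\kappa\to0$ read $\hbar^2\ll D\ll\hbar$. This range extends well below the value $\hbar^{4/3}$, which was found in \cite{HRR1,HRR2}, for isotropic diffusion, to be the threshold for agreement of quantum states with classical distributions. The entropy of the trajectory is classical throughout the range.

\section{Conclusion}

We have determined the entropy of the trajectory obtained by precise and indefinitely prolonged monitoring of a kicked quantum system. Apart from the classical dynamics, it depends only on $\kappa=\hbar/2\Delta^2$. It is the sum of the positive Lyapunov exponents of the linearized equation of motion at the imaginary spectral parameter $i\kappa$.

The classical regime is exactly $\kappa\to0$, and there the entropy is that of Kolmogorov and Sinai. For $\kappa>0$ it is strictly larger, and for large $\kappa$ it approaches $d\log\kappa$ whatever the potential. For these systems the qualitative classification of regular and chaotic observables in \cite{Mensky} thus becomes a theorem, with the amount of chaos known in every regime.

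The theorem is limited to one Gaussian reading of position per period and to potentials with periodic $V''$. It gives no rate of convergence in $\Delta$. Monitoring that is continuous in time is not treated here, nor are the quantum nondemolition observables that form the third class of \cite{Mensky}.

\end{document}
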